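\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Junctions and isomorphism for rank-1 systems]{Junctions and topological isomorphism for rank-1 systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle \thispagestyle{empty}

\begin{abstract}
Gao and Hill proved that, up to a power of the shift, every topological isomorphism between non-degenerate rank-1 systems acts by replacing one word with another. We give a short, self-contained proof that treats minimal and non-minimal systems together. We show that an isomorphism must preserve the points of the form $V^*1^aV$, and then read off the replacement from a sliding block code. We also give short derivations of their classification, of the triviality of the centralizer, and of the bi-reducibility of the isomorphism relation with $E_0$.
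\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The topological isomorphism problem}

A rank-1 word is an infinite binary word $V$ that can be written as
$$V=v1^{a_1}v1^{a_2}v\ldots$$
for arbitrarily long finite words $v$ beginning and ending with 0. It determines a subshift, called a rank-1 system. There is an evident way to produce an isomorphic system: replace the displayed copies of $v$ by copies of another word $w$, keeping their starting positions. Such an isomorphism is called {\em stable}. Gao and Hill \cite{GH} showed that for non-periodic $V$ there are essentially no other isomorphisms between rank-1 systems.

Their proof first shows that the displayed copies of $v$ can be recognized in a window of bounded size. It then chooses three words, alternately in the two systems, whose occurrences force one another, and controls the offsets between these occurrences. This is done once for minimal systems and again, with further lemmas, for non-minimal systems. The purpose of this paper is to give a simpler proof.

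\subsection{Main results}

The following is the main theorem of \cite{GH}. The definitions, which agree with those of \cite{GH}, are given in Sections \ref{secwords} and \ref{secstable}.

\begin{theorem}[Gao--Hill]\label{main}
Let $(X,\sigma)$ and $(Y,\sigma)$ be non-degenerate rank-1 systems and let $\phi:X\to Y$ be a topological isomorphism. Then $\phi\circ\sigma^q$ is stable for some $q\in\Z$.
\end{theorem}

Here is the idea. The words $v$ from which $V$ is built converge, when aligned at their right ends, to a left-infinite word $V^*$. We call $V^*1^aV$ a {\em junction}, and we also allow the run of 1s to be infinite. The junctions in $X$ are exactly the points that have a constant tail or share a right tail with another point. So $\phi$ sends junctions to junctions. When $v$ is long, every point of $X$ looks like a junction near each gap between copies of $v$. Since $\phi$ is a sliding block code, its action on junctions therefore describes its action everywhere.

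The proof needs no recognition window, no forced occurrences, and no analysis of the lattice of words from which $V$ is built. The only outside fact it uses is the Curtis--Hedlund--Lyndon theorem.

After the proof we recover the following results of \cite{GH}. Part (b) was proved in a more general setting by Hill \cite{Hill}. Here $E_0$ is the relation of eventual equality on $\{0,1\}^\N$.

\begin{theorem}[Gao--Hill]\label{cons}
\leavevmode
\begin{enumerate}
\item[(a)] Two non-degenerate rank-1 words give isomorphic systems iff there is a replacement scheme for them.
\item[(b)] Every automorphism of a non-degenerate rank-1 system is a power of the shift.
\item[(c)] Isomorphism of non-degenerate rank-1 systems is an $F_\sigma$ equivalence relation that is Borel bi-reducible with $E_0$.
\end{enumerate}
\end{theorem}

\subsection{Asymptotic pairs and related work}

Using asymptotic pairs to constrain maps between subshifts is a well-established idea; see Donoso, Durand, Maass and Petite \cite{DDMP}. Arbul\'u and Durand \cite[Proposition 4.22]{AD} showed that a minimal rank-1 system has a single asymptotic class, and deduced that its automorphisms are powers of the shift. Our Proposition \ref{junction} is an explicit form of their result that also covers non-minimal systems. Recently Li and Peng \cite{LP} used asymptotic tails to prove that conjugacy of minimal subshifts of finite rank is hyperfinite.

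The word $V^*$ was introduced by Gao and Ziegler \cite{GZ1}. In their work on factors \cite{GZ2} they apply a sliding block code to the points with an infinite run of 1s and to the long gaps between copies of $v$, as we do in Lemma \ref{goodv}. The results of Section \ref{secexp} are from \cite{GH}, as is the idea of counting 0s modulo the number of 0s in $v$; we include short proofs. Our contribution is the passage from junctions to the replacement scheme in Section \ref{secproof}, and the resulting uniform proof of Theorem \ref{main}.

Danilenko \cite[Theorem C]{Dan} proved a counterpart of the classification for $(C,F)$-actions on non-compact, locally compact Cantor spaces. The one-point compactifications of these actions have a fixed point, so that setting does not include the minimal systems considered here.

\subsection{Organization and terminology}

Section 2 describes the points of a single rank-1 system. Section 3 proves Theorem \ref{main} and then Theorem \ref{cons}.

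We let $\N=\{0,1,2,\ldots\}$. Infinite words are elements of $\{0,1\}^\N$ and bi-infinite words are elements of $\{0,1\}^\Z$. The shift is given by $\sigma(x)(k)=x(k+1)$. The set of finite words whose first and last letters are 0 is denoted by $\mathcal F$. All intervals and half-lines are sets of integers.

\section{The points of a non-degenerate rank-1 system}

\subsection{Rank-1 words and systems}\label{secwords}

\begin{definition}
Let $V$ be an infinite word.
\begin{enumerate}
\item[(a)] For $v\in\mathcal F$, we say $V$ is {\em built from} $v$ if $V=v1^{a_1}v1^{a_2}v\ldots$ with all $a_n\in\N$. We write $P_v(V)$ for the set of positions at which the displayed copies of $v$ begin.
\item[(b)] $V$ is {\em rank-1} if the set $A_V$ of words from which it is built is infinite. It is {\em non-degenerate} if, in addition, it is not of the form $uuu\ldots$.
\item[(c)] The {\em system associated to} $V$ is $(X,\sigma)$, where $X$ consists of the bi-infinite words all of whose finite subwords occur in $V$.
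\end{enumerate}
\end{definition}

Throughout Section 2, $V$ is a non-degenerate rank-1 word and $(X,\sigma)$ is its associated system.

\subsection{Expected occurrences}\label{secexp}

\begin{definition}
Let $x$ be a bi-infinite word and $v\in\mathcal F$. A {\em $v$-decomposition} of $x$ is a collection of occurrences of $v$ in $x$, called {\em blocks}, such that every 0 of $x$ lies in exactly one block. If there is one, $x$ is {\em built from} $v$.
\end{definition}

Blocks are pairwise disjoint, because $v$ begins with 0. Write $v=01^{b_1}0\ldots1^{b_{r-1}}0$, and label the 0s of each block $0,1,\ldots,r-1$ from left to right. The labels determine the decomposition and obey two rules.
\begin{enumerate}
\item[(L1)] From each 0 of $x$ to the next, the label increases by 1 modulo $r$.
\item[(L2)] A 0 with label $k\neq0$ is immediately preceded by $01^{b_k}$.
\end{enumerate}

\begin{lemma}\label{basic}
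Let $x\in X$.
\begin{enumerate}
\item[(a)] $x$ is built from every $v\in A_V$.
\item[(b)] If $x$ is periodic on a half-line, then it has only 1s there.
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (a): Choose $t_n\geq n$ with $x(k)=V(k+t_n)$ for $|k|\leq n$. Some subsequence of the sets $P_v(V)-t_n$ converges pointwise to a set $S\subseteq\Z$. Then $v$ occurs in $x$ at each element of $S$, and each 0 of $x$ lies in exactly one of these occurrences. Indeed, each instance of these assertions involves only finitely many coordinates, and it holds in $V$.

Proof of (b): If the half-line has period $d$ and contains a 0, then it contains infinitely many. By (a) it contains every $v\in A_V$. So arbitrarily long initial segments of $V$ have period $d$, and $V$ is degenerate.
\end{proof}

\begin{lemma}\label{sync}
Suppose $x\in X$ agrees with a bi-infinite word $x'$ on a right half-line $H$ that contains infinitely many 0s. Then, for $v\in\mathcal F$, any $v$-decompositions of $x$ and of $x'$ give the same labels to the 0s in $H$.
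\end{lemma}

\begin{proof}
Otherwise, by (L1), the two labels differ at every 0 in $H$. Let $c_n$ be the number of 1s between the $n$th and $(n+1)$st 0 in $H$. In one of the decompositions the $(n+1)$st 0 has a label $k\neq0$, so $c_n=b_k=c_{n+r}$ by (L1) and (L2). Thus $x$ is periodic from the first 0 in $H$ onward, contrary to Lemma \ref{basic}(b).
\end{proof}

It follows that a point $x\in X$ has at most one $v$-decomposition. If $x$ has a last 0, its label is $r-1$, and (L1) determines the other labels. If $x$ has 0s arbitrarily far to the right, apply Lemma \ref{sync} with $x'=x$. If $x$ has no 0, the decomposition is empty. The blocks of this unique decomposition are called the {\em expected occurrences} of $v$ in $x$.

\subsection{Junctions}

If $v,v'\in A_V$ have $r$ and $r'$ occurrences of 0, then both have an occurrence in $V$ that ends at the $(rr')$th 0. So the shorter is a terminal segment of the longer. Hence there is a unique left-infinite word $V^*$ that ends with every $v\in A_V$.

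\begin{definition}
Let $i\in\Z\cup\{-\infty\}$ and $j\in\Z\cup\{\infty\}$ with $i\leq j$. The {\em junction} $V_{i,j}$ is the bi-infinite word that reads
$$V^*\text{ on }(-\infty,i),\qquad 11\ldots1\text{ on }[i,j),\qquad V\text{ on }[j,\infty).$$
The first part is absent if $i=-\infty$, and the last is absent if $j=\infty$.
\end{definition}

\noindent Remarks:
\begin{enumerate}
\item We have $\sigma(V_{i,j})=V_{i-1,j-1}$. A junction need not belong to $X$.
\item If $a\in\N$ and $v1^av$ occurs in $V$ for infinitely many $v\in A_V$, then $V_{0,a}\in X$.
\end{enumerate}

\begin{lemma}\label{exist}
If $V$ has arbitrarily long runs of 1s, then $V_{-\infty,j}$ and $V_{i,\infty}$ belong to $X$ for all $i$ and $j$. Otherwise $V_{0,a}\in X$ for at least two values $a\in\N$.
\end{lemma}

\begin{proof}
For each $v\in A_V$ write $V=v1^{a_1}v1^{a_2}\ldots$. In the first case the $a_n$ are unbounded, so $1^mv$ and $v1^m$ occur in $V$ for all $m$ and all $v\in A_V$. In the second case the $a_n$ have a bound independent of $v$, and they take at least two values because $V$ is non-degenerate. The same two values appear for infinitely many $v$, and Remark (2) applies.
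\end{proof}

We now describe the junctions in $X$ without reference to $V$.

\begin{proposition}\label{junction}
A point $x\in X$ is a junction iff at least one of the following holds.
\begin{enumerate}
\item[(i)] $x$ is constant on a half-line.
\item[(ii)] $x$ agrees on a right half-line with some other point of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose $x=V_{i,j}$. If $i$ or $j$ is infinite, (i) holds. Otherwise Lemma \ref{exist} provides $i'\neq i$, possibly $-\infty$, with $V_{i',j}\in X$, and (ii) holds.

For the converse, recall that $x$ is built from every $v\in A_V$. If $x$ has a first 0, at $j$, then every such $v$ begins there and $x=V_{-\infty,j}$. If $x$ has a last 0, at $i-1$, then every such $v$ ends there and $x=V_{i,\infty}$. If $x$ has no 0, then $x=V_{-\infty,\infty}$.

In the remaining case $x$ has infinitely many 0s in both directions, so (i) fails by Lemma \ref{basic}(b). Let $x'$ witness (ii). Let $j$ be the position of the first 0 after the last disagreement between $x$ and $x'$, and let $i-1$ be the position of the preceding 0 of $x$. The runs of 1s just before $j$ have different lengths in $x$ and in $x'$. For any $v\in A_V$, Lemma \ref{sync} gives the 0 at $j$ the same label in both points, and by (L2) this label must be 0. So in $x$ one copy of $v$ begins at $j$ and another ends at $i-1$. Since this holds for every $v\in A_V$, we have $x=V_{i,j}$.
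\end{proof}

\section{Isomorphisms and replacement schemes}

Throughout Section 3, $V$ and $W$ are non-degenerate rank-1 words with associated systems $(X,\sigma)$ and $(Y,\sigma)$.

\subsection{Stable isomorphisms}\label{secstable}

\begin{definition}
A {\em (topological) isomorphism} is a homeomorphism $\phi:X\to Y$ with $\phi\circ\sigma=\sigma\circ\phi$. It is {\em stable} if there are $v,w\in\mathcal F$ such that, for every $x\in X$:
\begin{enumerate}
\item $x$ is built from $v$, and $\phi(x)$ is built from $w$; and
\item the expected occurrences of $v$ in $x$ and those of $w$ in $\phi(x)$ begin at the same positions.
\end{enumerate}
\end{definition}

By the Curtis--Hedlund--Lyndon theorem \cite{Hed}, an isomorphism $\phi$ is a sliding block code. That is, for some $R\in\N$, called a {\em radius} of $\phi$, the letter $\phi(x)(n)$ is obtained by applying a fixed rule to the window of $x$ on $[n-R,n+R]$. The same is true of $\phi^{-1}$.

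\subsection{Proof of Theorem \ref{main}}\label{secproof}

Fix an isomorphism $\phi:X\to Y$.

\subsubsection{The action on junctions}

\begin{proposition}\label{key}
There are $p,q\in\Z$ such that $\phi(V_{i,j})=W_{i+p,j+q}$ whenever $V_{i,j}\in X$.
\end{proposition}

\begin{proof}
An injective sliding block code preserves conditions (i) and (ii) of Proposition \ref{junction}. So for each $V_{i,j}\in X$ we have $\phi(V_{i,j})=W_{k,l}$ for some $k$ and $l$. By Lemma \ref{basic}(b), $j$ is infinite iff $V_{i,j}$ is constant on a right half-line, and both $\phi$ and $\phi^{-1}$ preserve this property. So $l$ is finite iff $j$ is. Likewise $k$ is finite iff $i$ is.

Take two junctions in $X$ with finite $j$, shifted so that $j=0$ in both. They agree on a right half-line, and hence so do their images $W_{k,l}$ and $W_{k',l'}$. If $l\neq l'$, then $W$ is eventually periodic, contrary to Lemma \ref{basic}(b) for $W_{k,l}\in Y$. So $l-j$ has a constant value $q$. The same argument with left half-lines and $W^*$ shows that $k-i$ has a constant value $p$.
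\end{proof}

Replacing $\phi$ by $\phi\circ\sigma^q$, and $p$ by $p-q$, we may assume that $q=0$. We will show that $\phi$ is then stable. Fix a radius $R\geq|p|$ of $\phi$. Extend its rule arbitrarily to all windows of length $2R+1$, so that $\phi$ is defined on every bi-infinite word.

\subsubsection{The choice of $v$}

Call $a\in\N$ {\em good} if $p\leq a$ and $\phi(V_{0,a})=W_{p,a}$, and {\em bad} otherwise.

\begin{lemma}\label{goodv}
For all sufficiently long $v\in A_V$, every $a$ such that $v1^av$ occurs in $V$ is good.
\end{lemma}

\begin{proof}
If $a$ is bad, then $V_{0,a}\notin X$ by Proposition \ref{key}, so $v1^av$ occurs in $V$ for only finitely many $v\in A_V$. It therefore suffices to show that $01^a0$ occurs in $V$ for only finitely many bad $a$.

This is clear unless $V$ has arbitrarily long runs of 1s. In that case we show that every $a\geq 2R$ is good. The windows of $V_{0,a}$ centered to the left of $R$ agree with $V_{0,\infty}$, and all its other windows agree with $V_{-\infty,a}$. These two junctions belong to $X$ by Lemma \ref{exist}. So $\phi(V_{0,a})$ agrees with $W_{p,\infty}$ on $(-\infty,R)$ and with $W_{-\infty,a}$ on $[R,\infty)$. As $p\leq R\leq a$, it equals $W_{p,a}$.
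\end{proof}

Fix such a $v$, of length $h>2R$.

\subsubsection{Reading off $w$}

Let $x\in X$. By a {\em gap} of $x$ we mean an interval $[i,j)$, possibly empty, between two consecutive expected occurrences of $v$. We also count the half-line before a first or after a last expected occurrence, and all of $\Z$ if there is none.

For every gap we have $i+p\leq j$ and $\phi(V_{i,j})=W_{i+p,j}$. This follows from Lemma \ref{goodv} if the gap is finite, and from Lemma \ref{exist} and Proposition \ref{key} if it is infinite. Since $x$ agrees with $V_{i,j}$ on $[i-h,j+h)$,
\begin{equation}\label{local}
\phi(x)\text{ agrees with }W_{i+p,j}\text{ on }[i-h+R,\ j+h-R).
\end{equation}
In particular, $\phi(x)$ has only 1s on $[i+p,j)$.

Now consider an expected occurrence of $v$ on $[k,k+h)$. Applying \eqref{local} to the gaps on its two sides, we find that
\begin{enumerate}
\item[(a)] on $[k,\,k+h-R)$, the word $\phi(x)$ reads an initial segment of $W$; and
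\item[(b)] on $[k+R,\,k+h+p)$, the word $\phi(x)$ reads a terminal segment of $W^*$.
\end{enumerate}
Because $|p|\leq R$ and $h>2R$, these two intervals are non-empty and their union is $[k,k+h+p)$. So the word $w$ that $\phi(x)$ reads on $[k,k+h+p)$ begins and ends with 0, and it depends on neither $x$ nor $k$.

The intervals $[k,k+h+p)$ coming from the expected occurrences and the intervals $[i+p,j)$ coming from the gaps partition $\Z$. The word $\phi(x)$ reads $w$ on each of the former and has only 1s on the latter. Thus $\phi(x)$ is built from $w$, and its expected occurrences of $w$ begin exactly where the expected occurrences of $v$ begin in $x$. So $\phi$ is stable, and Theorem \ref{main} is proved. \qed

\subsection{The classification and the centralizer}

\begin{definition}
A {\em replacement scheme} for $V$ and $W$ is a pair $(v,w)\in A_V\times A_W$ with $P_v(V)=P_w(W)$.
\end{definition}

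\begin{proof}[Proof of Theorem \ref{cons}(a) and (b)]
Let $\phi:X\to Y$ be an isomorphism, normalized so that $q=0$, and let $v$ and $w$ be as above. By Lemma \ref{exist}, some $x=V_{i,0}$ belongs to $X$. Comparing $x$ with $V_{-\infty,0}$ in Lemma \ref{sync}, we see that the non-negative starting positions of the expected occurrences of $v$ in $x$ form the set $P_v(V)$, which contains 0. Since $\phi(x)=W_{i+p,0}$, it follows that $W$ is built from $w$ and $P_w(W)=P_v(V)$.

If $V=W$, then $v=w$, since each is obtained by cutting $V$ just before the second element of this set and deleting the final 1s. So the normalized map is the identity, which proves (b).

Conversely, suppose $P_v(V)=P_w(W)=P$. Let $Z$ be the compact, shift-invariant set of all pointwise limits of sequences $P-t_n$ with $t_n\to\infty$. Send $S\in Z$ to the word that has a copy of $v$ beginning at each element of $S$ and 1s elsewhere. This is a continuous map $Z\to X$ that commutes with the shift. It is onto by the proof of Lemma \ref{basic}(a), and one-to-one because decompositions are unique. So $X$ is isomorphic to $Z$, and in the same way so is $Y$.
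\end{proof}

\subsection{The complexity of isomorphism}

Let $\mathcal R$ be the set of non-degenerate rank-1 words, a Borel subset of $\{0,1\}^\N$. In \cite{GH} it is given the topology generated by the sets $\{V\in\mathcal R: v\in A_V\}$. These sets are relatively closed in the product topology. So this topology refines the product topology and has the same Borel sets, and it suffices to prove Theorem \ref{cons}(c) for the product topology.

For $V\in\mathcal R$ let $\mathcal P(V)=\{P_v(V):v\in A_V\}$. Write $m(P)$ for the least positive element of $P$. If $v$ has $r$ occurrences of 0, then $m(P_v(V))$ is the position of the $(r+1)$st 0 of $V$. So $\mathcal P(V)$ is infinite and $m$ is one-to-one on it.

\begin{lemma}\label{almost}
$X$ and $Y$ are isomorphic iff the symmetric difference of $\mathcal P(V)$ and $\mathcal P(W)$ is finite.
\end{lemma}

\begin{proof}
If the symmetric difference is finite, then the two families meet, and Theorem \ref{cons}(a) applies. Conversely, let $(v,w)$ be a replacement scheme. Let $r$ be the number of 0s in $v$, and let $u\in A_V$ have $s$ occurrences of 0.

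If $r$ divides $s$, then each displayed copy of $u$ in $V$ is a group of $s/r$ copies of $v$. The corresponding groups of copies of $w$ in $W$ all have the same internal spacing, so they are copies of one word. Thus $P_u(V)\in\mathcal P(W)$.

Suppose $r$ does not divide $s$. Let $c_n$ be the number of 1s between the $n$th and $(n+1)$st 0 of $V$. We have $c_n=c_{n+r}$ when $r\nmid n$. When $r\mid n$ and $n+r<s$, we have $c_n=c_{n+s}=c_{n+s+r}=c_{n+r}$. So $c_1,\ldots,c_{s-1}$ has period $r$. Since $V$ is not periodic, this happens for only finitely many $u$.

Hence $\mathcal P(V)\setminus\mathcal P(W)$ is finite. By symmetry, so is $\mathcal P(W)\setminus\mathcal P(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cons}(c)]
For fixed $v$ and $w$, the pairs $(V,W)$ that have $(v,w)$ as a replacement scheme form a closed subset of $\mathcal R\times\mathcal R$. So the relation is $F_\sigma$.

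Let $f_k(V)$ be the member $P$ of $\mathcal P(V)$ with $m(P)$ least subject to $m(P)\geq k$. Each $f_k$ is Borel. It is also finite-to-one, since $V$ is determined by $P=f_k(V)$ and a word of length at most $m(P)$. By Lemma \ref{almost}, isomorphism is the increasing union over $n$ of the finite Borel equivalence relations
$$f_k(V)=f_k(W)\quad\text{for all }k\geq n.$$
Dougherty, Jackson and Kechris \cite{DJK} proved that every increasing union of a sequence of finite Borel equivalence relations on a standard Borel space is Borel reducible to $E_0$.

For the other reduction we use the same family as \cite{GH}, where it is credited to earlier work of Fieldsteel and others. Given $\alpha\in\{0,1\}^\N$, let $v_0=0$, and let $v_{n+1}$ be $v_n1v_nv_n$ if $\alpha(n)=0$ and $v_nv_n1v_n$ if $\alpha(n)=1$. The limit $V$ is rank-1 and depends continuously on $\alpha$. It is not periodic, since both $v_n0$ and $v_n1$ occur in it for every $n$.

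Let $\beta$ produce $(w_n)$ and $W$ in the same way, so that $|w_n|=|v_n|$. If $\alpha$ and $\beta$ agree from $n$ on, then $(v_n,w_n)$ is a replacement scheme. Otherwise, by symmetry, we may assume that $\alpha(n)=1$ and $\beta(n)=0$ for infinitely many $n$. For each such $n$ we have $|v_n|\in P_{v_n}(V)$ and $W(|v_n|)=1$, so $P_{v_n}(V)\notin\mathcal P(W)$. By Lemma \ref{almost}, the two systems are not isomorphic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} F. Arbul\'u and F. Durand, {\em Dynamical properties of minimal Ferenczi subshifts}, arXiv:2207.14097.

\bibitem{Dan} A. I. Danilenko, {\em Rank-one actions, their $(C,F)$-models and constructions with bounded parameters}, arXiv:1610.09851.

\bibitem{DDMP} S. Donoso, F. Durand, A. Maass and S. Petite, {\em On automorphism groups of low complexity subshifts}, Ergodic Theory Dynam. Systems 36 (2016), 64--95.

\bibitem{DJK} R. Dougherty, S. Jackson and A. S. Kechris, {\em The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. 341 (1994), 193--225.

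\bibitem{GH} S. Gao and A. Hill, {\em Topological isomorphism for rank-1 systems}, J. Anal. Math. 128 (2016), 1--49; arXiv:1207.4527.

\bibitem{GZ1} S. Gao and C. Ziegler, {\em Topological mixing properties of rank-one subshifts}, arXiv:1806.11005.

\bibitem{GZ2} S. Gao and C. Ziegler, {\em Topological factors of rank-one subshifts}, Proc. Amer. Math. Soc. Ser. B 7 (2020), 118--126.

\bibitem{Hed} G. A. Hedlund, {\em Endomorphisms and automorphisms of the shift dynamical system}, Math. Systems Theory 3 (1969), 320--375.

\bibitem{Hill} A. Hill, {\em Centralizers of rank-1 homeomorphisms}, arXiv:1202.2066.

\bibitem{LP} R. Li and B. Peng, {\em The conjugacy relation on minimal subshifts of finite rank is hyperfinite}, arXiv:2612.30064.

\end{thebibliography}

\end{document}
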